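\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Distances and first passage percolation on preferential attachment graphs with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We study the preferential attachment graph with $n$ vertices, $m\ge2$ edges per new vertex and affine parameter $\delta>0$. The distance between two typical vertices is known to be $(1+o(1))\log_\nu n$ for an explicit constant $\nu$. We show that it equals $\log_\nu n+\frac32\log_\nu\log n$ up to a tight error, whose asymptotic distribution we identify. The second term is absent in Erd\H{o}s--R\'enyi graphs and in configuration models with finite variance. This is a special case of a result on first passage percolation with non-negative i.i.d.\ weights, where the only assumption is that weight zero has probability less than $1/\nu$. We prove that the suitably centred and scaled hopcounts and total weights of the short paths between two typical vertices converge to a Cox process, directed by the product of two independent martingale limits. For non-arithmetic weights this gives a limit law for the passage time and a central limit theorem for the hopcount. The proof counts paths and shows that crossings between them are negligible.

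\section{Introduction, notation and main results}

Typical distances in sparse random graphs with independent or exchangeable edges are understood very precisely. In the Erd\H{o}s--R\'enyi graph, and in configuration models with finite variance degrees, the distance between two uniform vertices is a constant multiple of $\log n$ plus a tight random variable with known asymptotic law \cite{EHH,HHM}. If the edges carry i.i.d.\ continuous weights, the passage time behaves in the same way, and the number of edges on the optimal path is asymptotically Gaussian \cite{BHH}. Daly, Schulte and Shneer \cite{DSS} removed the continuity assumption for the Erd\H{o}s--R\'enyi graph by counting all short paths at once.

Much less is known for preferential attachment graphs, where the edges are dependent and the role of a vertex is governed by its age. Distances are of order $\log\log n$ if the degree exponent lies in $(2,3)$ \cite{DMM,DHH}, and of order $\log n/\log\log n$ if it equals $3$ \cite{BR}. For exponents above $3$ they are of order $\log n$ \cite{DHH}. In this last regime the leading constant was found only recently, by van der Hofstad and Zhu \cite{HZ}, which leaves open the size and the law of the fluctuations. We determine both, for the graph distance and for general edge weights. The rest of this section introduces the model and states the results (Theorems \ref{thm:main} and \ref{thm:short}), which are proved in Section \ref{sec:proofs}.

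Fix an integer $m\ge2$ and $\delta>0$. The graph $G_2$ consists of the vertices $1$ and $2$, joined by $m$ edges. For $k\ge3$ we obtain $G_k$ from $G_{k-1}$ by adding the vertex $k$ with $m$ edges. These are attached one after another, each to a vertex $j<k$ chosen with probability proportional to $\delta$ plus the current degree of $j$. This is the sequential model of \cite{BBCS}, and its degree exponent is $3+\delta/m$. We put
\begin{gather*}
a=m+\delta,\qquad b=2m+\delta,\qquad \theta=\frac{\delta}{2b},\qquad \chi=\frac ab=\frac12+\theta,\\
\rho_+=\sqrt{a(a+1)},\qquad \rho_-=\sqrt{m(m-1)},\qquad \omega=ma+\rho_+\rho_-,\qquad p=\frac{ma}{\omega}\in\Big(\frac12,1\Big),
\end{gather*}
and
\begin{equation}\label{eq:nu}
\nu=\frac{\omega}{b\theta}=\frac{2\omega}{\delta}>1,\qquad c_*=\frac{\theta^3(1-p)^{3/2}}{\sqrt{2\pi}\,\omega\rho_+\rho_-}.
\end{equation}

The edges of $G_n$ receive independent copies of a random variable $Y\in[0,\infty)$ as weights, independently of the graph. Constant weights are allowed. We assume that
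\begin{equation}\label{eq:zero}
\nu\,\P(Y=0)<1.
\end{equation}
Since $1/\nu$ is the percolation threshold of the model \cite{HHR}, this says that the edges of weight zero are subcritical. By \eqref{eq:zero} there is a unique $\alpha>0$ with $\nu\E[e^{-\alpha Y}]=1$. Let $\tilde Y$ have the law $\nu e^{-\alpha y}\P(Y\in dy)$, with mean $\bar\mu>0$ and variance $\bar\sigma^2\geq0$, and set
$$
\gamma=\frac1{\alpha\bar\mu},\qquad \beta=\frac{\bar\sigma^2}{\alpha\bar\mu^3}.
$$
We write $\cN_\beta$ for the centred Gaussian law with variance $\beta$, which is the Dirac measure at $0$ if $\beta=0$. We call $Y$ arithmetic with span $M$ if $M$ is the largest number with $\P(Y\in M\mathbb Z)=1$. Define a centring sequence $\varrho_n$ and a measure $\Lambda$ on $\R$ by
\begin{align*}
\varrho_n&=\frac{\log n+\frac32\log\log n}{\alpha}, & \Lambda(du)&=\frac{e^{\alpha u}}{\bar\mu}\,du &&\text{if $Y$ is non-arithmetic},\\
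\varrho_n&=M\Big\lfloor\frac{\log n+\frac32\log\log n}{\alpha M}\Big\rfloor, & \Lambda&=\frac M{\bar\mu}\sum_{u\in M\mathbb Z}e^{\alpha u}\delta_u &&\text{if $Y$ has span $M$}.
\end{align*}
Put $\kappa_n=e^{\alpha\varrho_n}/(n(\log n)^{3/2})$. This equals $1$ in the first case and lies in $(e^{-\alpha M},1]$ in the second.

Let $o_1,o_2$ be independent uniform vertices of $G_n$. Paths have distinct vertices, and paths using different parallel edges count as different. The hopcount $H(\pi)$ of a path $\pi$ is its number of edges, and $L(\pi)$ is the sum of their weights. We study the point process
$$
\Psi_n=\sum_{\pi\text{ path from }o_1\text{ to }o_2}\delta_{\left(\frac{H(\pi)-\gamma\log n}{\sqrt{\log n}},\,L(\pi)-\varrho_n\right)}.
$$

Its limit involves the P\'olya point tree of \cite{BBCS}, which we describe in logarithmic coordinates. Each vertex $w$ has a position $x_w\ge0$, a number $c_+(w)$ of free edges and a strength $c_-(w)$. A large position corresponds to an old vertex. All choices below are independent, and all Gamma laws have scale one.
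\begin{itemize}
\item The root has an exponential position of rate $1$, $c_+=m$ and $c_-\sim\operatorname{Gamma}(a)$.
\item A vertex $w$ has $c_+(w)$ older children, each displaced upwards from $x_w$ by an exponential variable of rate $\chi$. They have $c_+=m$ and $c_-\sim\operatorname{Gamma}(a+1)$.
\item It has younger children at the positions $x_w-y$, where $y$ runs through a Poisson process on $(0,x_w)$ with intensity $\frac mb c_-(w)e^{(1-\chi)y}dy$. They have $c_+=m-1$ and $c_-\sim\operatorname{Gamma}(a)$.
\end{itemize}
We give the edges of the tree independent weights distributed as $Y$. Let $|w|$ be the generation of $w$ and $L(w)$ the weight of the path from the root to $w$. With
$$
h(x,+)=x+\frac1{(1-p)\theta},\qquad h(x,-)=x,\qquad \varphi(w)=e^{x_w/2}\sum_{s\in\{+,-\}}c_s(w)\rho_s\,h(x_w,s),
$$
we define
$$
W(k)=\sum_{|w|=k}e^{-\alpha L(w)}\varphi(w).
$$
Lemma \ref{lem:W} shows that $W(k)$ converges almost surely to a limit $W\in(0,\infty)$. Throughout, $W_1$ and $W_2$ are independent copies of $W$. For a random measure $\Theta$, we write $\operatorname{Poisson}(\Theta)$ for a Cox process directed by $\Theta$. Convergence of point processes refers to the vague topology.

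\begin{theo}\label{thm:main}
Let $m\ge2$ and $\delta>0$, and assume \eqref{eq:zero}.
\begin{itemize}
\item[a)] If $Y$ is non-arithmetic, then $\Psi_n\overset{d}{\longrightarrow}\operatorname{Poisson}\big(c_*\gamma^{-3/2}\,W_1W_2\;\cN_\beta\otimes\Lambda\big)$ as $n\to\infty$.
\item[b)] If $Y$ is arithmetic, then $\Psi_n\overset{d}{\longrightarrow}\operatorname{Poisson}\big(\kappa c_*\gamma^{-3/2}\,W_1W_2\;\cN_\beta\otimes\Lambda\big)$ along every subsequence on which $\kappa_n\to\kappa$.
\end{itemize}
\end{theo}

Let $L_{\min}$ be the smallest weight of a path from $o_1$ to $o_2$, let $H_{\min}$ be the smallest hopcount among the minimisers, and let $\operatorname{dist}_n$ be the graph distance between $o_1$ and $o_2$.

\begin{theo}\label{thm:short}
Let $m\ge2$ and $\delta>0$, and assume \eqref{eq:zero}.
\begin{itemize}
\item[a)] If $Y$ is non-arithmetic, the minimiser is unique with probability tending to one, and for $z,u\in\R$,
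$$
\P\Big(\frac{H_{\min}-\gamma\log n}{\sqrt{\log n}}\le z,\ L_{\min}\le\varrho_n+u\Big)\to\cN_\beta((-\infty,z])\Big(1-\E\exp\Big(-\frac{c_*W_1W_2e^{\alpha u}}{\sqrt\gamma}\Big)\Big).
$$
\item[b)] If $Y$ has span $M$, then uniformly in $t\in M\mathbb Z$,
$$
\P(L_{\min}>t)=\E\exp\Big(-\frac{c_*MW_1W_2}{\bar\mu(1-e^{-\alpha M})}\,\frac{e^{\alpha t}}{n(\gamma\log n)^{3/2}}\Big)+o(1).
$$
\item[c)] Let $W_1,W_2$ correspond to $Y\equiv1$. Uniformly in $k\in\mathbb Z$,
$$
\P(\operatorname{dist}_n>k)=\E\exp\Big(-\frac{c_*\nu W_1W_2}{\nu-1}\,\frac{\nu^k}{n(\log_\nu n)^{3/2}}\Big)+o(1).
$$
In particular, $\operatorname{dist}_n-\log_\nu n-\frac32\log_\nu\log n$ is tight.
\end{itemize}
\end{theo}

The closest earlier result is that $\operatorname{dist}_n/\log_\nu n\to1$ in probability \cite{HZ}, which was proved by first and second moments of path counts. Du, Gong, Li and Zhu \cite{DGLZ} deduced the same first-order asymptotics for the diameter. Part c) replaces the error $o(\log n)$ of \cite{HZ} by a second-order term and a limit law. It shows that $\operatorname{dist}_n-\log_\nu n$ is not tight, unlike its counterpart in \cite{EHH,HHM}. Weighted distances in preferential attachment graphs were studied by Jorritsma and Komj\'athy \cite{JK} for $\delta<0$, where the behaviour is very different. We know of no earlier limit law for passage times or hopcounts when $\delta>0$.

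The exponent $3/2$ has a simple source. Give the vertex $j$ the position $\log(n/j)$. Along a typical short path the positions behave like a centred random walk. The walk has to stay non-negative, since no vertex is younger than $n$, and it starts and ends near zero. For a path with $\ell$ edges this has probability of order $\ell^{-3/2}$. The description of preferential attachment neighbourhoods by killed branching random walks goes back to Dereich and M\"orters \cite{DM}.

Our strategy is taken from \cite{DSS}: count all short paths, treat the weights by an exponential renewal function, and show that two short paths share nothing but initial and final segments, which produce the factor $W_1W_2$. The last step of \cite{DSS}, the method of moments, is not available here, because $\E[W^2]\geq\E[W(0)^2]=\infty$. We therefore discard the paths that reach old vertices too early, in the manner of the barrier arguments for branching random walks. We then condition on the neighbourhoods of $o_1$ and $o_2$, after which two moments suffice by the Chen--Stein method. Such a conditioning was used for the oriented hypercube in \cite{KSS}.

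The case $\delta=0$, where the random walk degenerates, is not covered by our arguments. Neither is the second-order term of the diameter.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:short}}\label{sec:proofs}

We first analyse the killed random walk behind the path counts (Section \ref{sec:walk}), the limit $W$ (Section \ref{sec:W}) and the sums of weights (Section \ref{sec:ren}). In Section \ref{sec:polya} we make the edges conditionally independent and couple the neighbourhoods of $o_1$ and $o_2$ with two trees. Section \ref{sec:first} removes atypical paths and computes the conditional mean number of the others. Crossings are bounded in Section \ref{sec:cross}, and the theorems follow in Sections \ref{sec:pfmain} and \ref{sec:pfshort}.

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $m$, $\delta$, the law of $Y$ and the fixed sets in which points are counted. We identify $\pm$ with $\pm1$ and put
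$$
K=\lceil(\log\log n)^2\rceil,\qquad D=(\log n)^{9/10}.
$$
Thus $e^{-cK}$ is smaller than every power of $\log n$, while $e^{CK^2}$ and $e^{CD}$ are $n^{o(1)}$.

\subsection{A killed random walk}\label{sec:walk}

Let $(s_k)_{k\ge1}$ be a Markov chain on $\{+,-\}$ with transition probabilities $P(s,s)=p$ and $P(s,-s)=1-p$. Let $X_k=X_{k-1}+s_kE_k$, where the $E_k$ are independent exponential variables of rate $\theta$. For $x,y\ge0$ define
\begin{align*}
\cQ f(x,s)&=\int_0^\infty\theta e^{-\theta|x'-x|}\1\{s(x'-x)>0\}\sum_{s'}P(s,s')f(x',s')\,dx',\\
Q_1(x,s;y,s')&=\theta e^{-\theta|y-x|}\1\{s=s',\ s(y-x)>0\},\qquad Q_{\ell+1}(\,\cdot\,;y,s')=\cQ Q_\ell(\,\cdot\,;y,s').
\end{align*}
Then $Q_\ell(x,s;\cdot)\le\theta$ is the density of $(X_\ell,s_\ell)$ given $(X_0,s_1)=(x,s)$, when the walk is killed below zero.

\begin{lemma}\label{lem:walk}
\begin{itemize}
\item[a)] $\cQ h=h$.
\item[b)] For small $|\eta|$ and either value of $s_1$, $\E[e^{\eta(X_k-X_0)}]\le Ce^{C\eta^2k}$. Consequently $\P(X_k-X_0\ge y)\le C\exp(-c\min\{y,y^2/k\})$ for $y\ge0$.
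\item[c)] Uniformly in $\ell\geq1$ and in distinct $x,y\ge0$,
$$
Q_\ell(x,s;y,s')=\frac{\theta^3(1-p)^{3/2}}{\sqrt{2\pi}}\,\frac{h(x,s)h(y,-s')}{\ell^{3/2}}+O\Big(\frac{(1+x+y)^3}{\ell^2}\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is a direct integration, which for $s=-$ uses $\int_0^x\theta e^{-\theta y}(x-y+1/\theta)\,dy=x$. The expectation in b) is at most a constant times the $k$-th power of the Perron root of $P\operatorname{diag}(\frac\theta{\theta-\eta},\frac\theta{\theta+\eta})$. This root is an even analytic function of $\eta$ that equals $1$ at $0$.

For c) we may take $\theta=1$, by scaling. Fix $(y,s')$. For $|z|<1$ the function $F=\sum_{\ell\ge1}z^{\ell-1}Q_\ell(\,\cdot\,;y,s')$ is the unique bounded solution of $F=Q_1+z\cQ F$. By variation of constants, it is the bounded function that satisfies
\begin{equation}\label{eq:ode}
s\,\partial_xF(x,s)=AF(x,s)-BF(x,-s)\quad(x\ne y),\qquad A=1-pz,\quad B=(1-p)z,
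\end{equation}
has $F(0,-)=0$, and has the same jumps at $x=y$ as $Q_1$. Put
$$
\lambda=\sqrt{A^2-B^2}=\sqrt{(1-z)(1-(2p-1)z)},\qquad R=\frac B{A+\lambda},
$$
so that $1-R^2=2\lambda/(A+\lambda)$. Two solutions of \eqref{eq:ode} are
\begin{align*}
f(x,+)&=e^{\lambda x}-R^2e^{-\lambda x}, & g(x,+)&=Re^{-\lambda x},\\
f(x,-)&=R(e^{\lambda x}-e^{-\lambda x}), & g(x,-)&=e^{-\lambda x}.
\end{align*}
We have $f(0,-)=0$ and $f(x,+)g(x,-)-g(x,+)f(x,-)=1-R^2$. Hence
\begin{equation}\label{eq:green}
F(x,s)=\frac1{1-R^2}\begin{cases}f(x,s)\,g(y,-s'),&x<y,\\ g(x,s)\,f(y,-s'),&x>y.\end{cases}
\end{equation}

For small fixed $t_0>0$, the principal root $\lambda$ is analytic with positive real part on the disc $|z|\le1+t_0$ slit along $[1,1+t_0]$. Moreover $A+\lambda\neq0$ there, since $(A+\lambda)(A-\lambda)=B^2$. So \eqref{eq:green} continues $F$ to the slit disc, with $|F|\le C/|\lambda|$ uniformly in $x$ and $y$.

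Crossing the slit replaces $(\lambda,R)$ by $(-\lambda,1/R)$. This leaves $f/(1-R^2)$ unchanged and replaces $g$ by $g+f/R$. The value of $F$ above the slit minus its value below is therefore
$$
-\frac{f(x,s)f(y,-s')}{R(1-R^2)},
$$
evaluated on the upper side. At $z=1+t$ on that side, $\lambda$ is purely imaginary and
$$
\lambda=-i\sqrt{2(1-p)t}+O(t^{3/2}),\qquad R=1-\frac{\lambda}{1-p}+O(t),\qquad f(x,s)=2\lambda h(x,s)+O(t(1+x)^2).
$$
Also $|f(x,s)|\le C\sqrt t\,(1+x)$. So the difference equals
$$
i\,(2(1-p))^{3/2}\sqrt t\;h(x,s)h(y,-s')+O(t(1+x+y)^3).
$$
By Cauchy's formula on the boundary of the slit disc, $Q_\ell$ is the integral of this expression against $(2\pi i)^{-1}(1+t)^{-\ell}dt$ over $[0,t_0]$, up to an error $O((1+t_0)^{-\ell})$. The claim follows from $\int_0^{t_0}\sqrt t\,(1+t)^{-\ell}dt=\frac{\sqrt\pi}2\ell^{-3/2}+O(\ell^{-5/2})$.
\end{proof}

\subsection{The martingale limit}\label{sec:W}

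The walk is linked to the tree and to the graph by the matrix
\begin{equation}\label{eq:V}
V=\begin{pmatrix}ma&a(a+1)\\ m(m-1)&ma\end{pmatrix},\qquad V(s,s')=\omega\,P(s,s')\,\frac{\rho_s}{\rho_{s'}},
\end{equation}
whose rows and columns are ordered $+,-$. Let $S_k$ and $\tilde S_k$ be sums of $k$ independent copies of $Y$ and $\tilde Y$, respectively.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[a)] $(W(k))$ is a martingale. It converges almost surely and in $L^1$ to a limit $W$ with $\P(0<W<\infty)=1$.
\item[b)] With probability tending to one, the generations $0,\dots,K$ contain at most $\nu^{2K}$ vertices, whose positions and strengths are all at most $K^2$.
\item[c)] $\sum_{|w|=K}e^{-\alpha L(w)}\varphi(w)\1\{L(w)>K^2\}\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\geq 0$ write $\langle w,f\rangle=e^{x_w/2}\sum_sc_s(w)\rho_sf(x_w,s)$, and let $d_+=a$, $d_-=m$. The positions $x'>0$ of the older ($s=+$) or younger ($s=-$) children of $w$ have intensity
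$$
\frac{d_sc_s(w)}{b\theta}\,e^{-(x'-x_w)/2}\,\theta e^{-\theta|x'-x_w|}\1\{s(x'-x_w)>0\}.
$$
Such a child $v$ satisfies $d_s\E[c_{s'}(v)]=V(s,s')$. By \eqref{eq:V} and \eqref{eq:nu}, given the position, free edges and strength of $w$,
\begin{equation}\label{eq:mto}
\E\sum_{v\text{ child of }w}\langle v,f\rangle=\nu\,\langle w,\cQ f\rangle.
\end{equation}
Since $\varphi(w)=\langle w,h\rangle$ and $\nu\E[e^{-\alpha Y}]=1$, Lemma \ref{lem:walk} a) shows that $(W(k))$ is a martingale. Its mean is finite because the position of the root has rate $1>1/2$.

We use the argument of Biggins \cite{Big} to bound it in $L^r$, where $r=1+\eta<2\chi$ and $\eta>0$ is small. Given the first $k$ generations, $W(k+1)-W(k)=\sum_{|w|=k}e^{-\alpha L(w)}\Delta_w$ with independent centred $\Delta_w$. These satisfy
$$
\E|\Delta_w|^r\le C(1+c_-(w))^r(1+x_w)^re^{rx_w/2}\le C_\eta(1+c_-(w))^re^{x_w/2+\eta x_w}.
$$
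For the older children this uses $r/2<\chi$. For the younger ones it uses $1-\chi<1/2$ and the bound $\E(\sum Z)^r\le(\E\sum Z)^r+\E\sum Z^r$ for Poisson sums of non-negative terms. The inequality of von Bahr and Esseen \cite{BE} states that $\E|\sum\Delta_i|^r\le2\sum\E|\Delta_i|^r$ for independent centred variables and $1\le r\le2$. The strengths in a generation are independent Gamma variables given the positions and directions, and $c_+\geq1$. So \eqref{eq:mto} with $f=e^{\eta x}$ and Lemma \ref{lem:walk} b) give
$$
\E|W(k+1)-W(k)|^r\le C_\eta\big(\nu\E[e^{-r\alpha Y}]\,e^{C\eta^2}\big)^k.
$$
Here $\nu\E[e^{-r\alpha Y}]=\E[e^{-\eta\alpha\tilde Y}]=1-\alpha\bar\mu\eta+o(\eta)$. The bound therefore decays geometrically if $\eta$ is small, and $W(k)$ converges almost surely and in $L^r$.

The same proof applies to the subtree of an older child at position $0$. Its limit has positive mean, so it is positive with some probability $\varepsilon_0>0$. The subtree of an older child at position $x$ contains a translate of this tree, obtained by killing below $x$, and $\varphi$ increases with the position. Hence its limit is positive with probability at least $\varepsilon_0$. Generation $k$ contains $m^k$ vertices reached by older children only, and their subtrees are independent given their positions. So $\P(W=0)\le(1-\varepsilon_0)^{m^k}$ for every $k$, which completes a).

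By \eqref{eq:mto} with $f=1$ we have $\E\sum_{|w|\le K}e^{x_w/2}\le C\nu^K$. Markov's inequality and the exponential tails of the strengths give b). The sum in c) has expectation $\E[W(0)]\,\P(\tilde S_K>K^2)\to0$.
\end{proof}

\subsection{Exponential renewal functions}\label{sec:ren}

The next lemma is a variant of the estimates in \cite[Section 2.2]{DSS} that allows constant weights and shifted arguments. In the arithmetic case, $t$ and $t_n$ are taken in $M\mathbb Z$. Let
$$
U_k(t)=e^{-\alpha t}\sum_{\ell\ge k}\nu^\ell\,\P(S_\ell\le t).
$$

\begin{lemma}\label{lem:ren}
The functions $U_k$ are uniformly bounded. Suppose that $t_n=\alpha^{-1}\log n+o(\sqrt{\log n})$, $k_n\sim\gamma\log n$ and $(k_n-\gamma\log n)/\sqrt{\log n}\to z\in[-\infty,\infty]$, where $z\ne0$ if $\beta=0$. Then
$$
U_{k_n}(t_n)\to\Lambda((-\infty,0])\,\cN_\beta((z,\infty)).
$$
\end{lemma}

\begin{proof}
By the change of measure,
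\begin{equation}\label{eq:tilt}
\nu^\ell\,\P(S_\ell\le t)=\E\big[e^{\alpha\tilde S_\ell}\1\{\tilde S_\ell\le t\}\big].
\end{equation}
So $U_0$ is the convolution of the renewal measure of $\tilde Y$ with $e^{-\alpha t}\1\{t\ge0\}$. By the key renewal theorem it is bounded and tends to $\Lambda((-\infty,0])$ as $t\to\infty$. It vanishes for $t<0$. Further, $U_k(t)=\E[U_0(t-\tilde S_k)]$. By the central limit theorem, $(t_n-\tilde S_{k_n})/\sqrt{\log n}$ converges in distribution to $\bar\mu(N-z)$ with $N\sim\cN_\beta$. This limit has no atom at zero, and the claim follows.
\end{proof}

\subsection{The P\'olya urn representation and the two neighbourhoods}\label{sec:polya}

We call the $m$ edges that arrive with a vertex $k\ge2$ its \emph{slots}, and the older endpoint of a slot its \emph{target}. We use the following representation \cite[Theorem 2.1]{BBCS}. Let $\psi_1=1$, and let $\psi_j\sim\operatorname{Beta}(a,(2j-3)m+(j-1)\delta)$, $j\geq2$, be independent. Given $\psi$, let all slots choose their targets independently, a slot of $k$ choosing $j<k$ with probability
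$$
r(k,j)=\psi_j\prod_{i=j+1}^{k-1}(1-\psi_i).
$$
The resulting graph has the law of $G_n$.

Put $x_j=\log(n/j)$ and $\Gamma_j=bj\psi_j$. We call $j$ \emph{young} if $x_j\le D$, so that $j\ge n^{1-o(1)}$. For $j<k$ let
\begin{equation}\label{eq:q}
q(k,j)=\frac{\Gamma_j}b\,j^{\chi-1}k^{-\chi}=\frac{\Gamma_j\,e^{-\theta|x_j-x_k|}}{b\sqrt{jk}}.
\end{equation}
Let $\Gamma\sim\operatorname{Gamma}(a)$. The formulas for Beta moments give $\E[\Gamma_j^i]=\E[\Gamma^i](1+O(1/j))$ for fixed $i$. We denote by $\cG_n$ the event that the following three statements hold.
\begin{itemize}
\item[(G1)] $|\log(r(k,j)/q(k,j))|\le j^{-1/3}\log\log n$ for all $j<k\le n$.
\item[(G2)] $\Gamma_j\le(\log n)^2$ for all young $j$.
\item[(G3)] $\big|\sum_{j:\,x_j\in I}\Gamma_j^i/j-\E[\Gamma^i]\,|I|\big|\le n^{-1/4}$ for $i\in\{0,1,2\}$ and all intervals $I\subseteq[0,D]$.
\end{itemize}

\begin{lemma}\label{lem:G}
$\P(\cG_n)\to1$.
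\end{lemma}

\begin{proof}
For $i\ge2$ the variable $\log(1-\psi_i)$ has mean $-\chi/i+O(i^{-2})$ and variance $O(i^{-2})$. Hence $\sum_ii^{1/3}(\log(1-\psi_i)+\chi/i)$ converges almost surely. By Abel summation, $\sup_{j<k}j^{1/3}|\log(r(k,j)/q(k,j))|$ is almost surely finite, which gives (G1). The bound $\P(\Gamma_j>t)\le Ce^{-ct}$ gives (G2). Kolmogorov's maximal inequality gives (G3), since the sum of $j^{-2}$ over young $j$ is $n^{-1+o(1)}$.
\end{proof}

Let $T_i$ be the weighted graph formed by all edges incident with a vertex at graph distance less than $K$ from $o_i$. Those vertices form its \emph{interior}, and the vertices at distance $K$ form its boundary $\partial T_i$. Let $\cF$ be generated by $\psi$, $o_1$, $o_2$, $T_1$ and $T_2$. Let $\cE_n\in\cF$ be the event that $\cG_n$ holds and that $T_1,T_2$ are disjoint trees with at most $\nu^{2K}$ vertices each, all satisfying $x_j\le K^2$ and $\Gamma_j\le K^2$.

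On $\cE_n$, for $w\in\partial T_i$, let $c_+(w)\in\{m-1,m\}$ be the number of slots of $w$ outside $T_i$. Let $c_-(w)=\Gamma_w$, and let $L(w)$ be the weight of the path from $o_i$ to $w$ in $T_i$. This defines $\varphi(w)$, and we put $W_i^{(n)}=\sum_{w\in\partial T_i}e^{-\alpha L(w)}\varphi(w)$.

\begin{lemma}\label{lem:couple}
We have $\P(\cE_n)\to1$ and $(W_1^{(n)},W_2^{(n)})\overset d\longrightarrow(W_1,W_2)$. The part of $W_i^{(n)}$ coming from vertices with $L(w)>K^2$ tends to zero in probability.
\end{lemma}

\begin{proof}
Take generations $0,\dots,K$ of two independent P\'olya point trees, and give each vertex $w$ the label $\lceil ne^{-x_w}\rceil$. Let each younger child use a uniform one of its $m$ slots for the edge to its parent. Let the older children of a vertex occupy its free slots. With probability tending to one, the bounds of Lemma \ref{lem:W} b) hold and the labels are distinct. Indeed, under these bounds there are $n^{o(1)}$ vertices, and each of them has a child with a prescribed label with probability at most $n^{-1+o(1)}$.

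Fix such a pair of labelled trees, with its slots and with strengths $(\Gamma_j)$. We compare its density in the two models, relative to independent $\operatorname{Gamma}(a)$ strengths. In the tree model each root label has probability $1/n$. The $\operatorname{Gamma}(a+1)$ law has density $\Gamma_j/a$ relative to $\operatorname{Gamma}(a)$. So each edge, in either direction, contributes $q(k,j)(1+n^{-1+o(1)})$, where $j<k$ are its labels. The absence of further younger children contributes an exponential factor. Altogether the density is
\begin{equation}\label{eq:dens}
(1+o(1))\,n^{-2}\prod_{\text{edges}}q(k,j)\prod_{j\text{ interior}}\exp\big(-\Gamma_j((n/j)^{1-\chi}-1)\big).
\end{equation}

In the graph, given $\psi$, the probability that $(T_1,T_2)$ is this pair equals
\begin{equation}\label{eq:dens2}
n^{-2}\prod_{\text{edges}}r(k,j)\prod_{\text{other slots}}\Big(1-\sum_{j<k,\ j\text{ interior}}r(k,j)\Big),
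\end{equation}
where $k$ is the owner of the slot. Resetting $n^{o(1)}$ young $\Gamma_j$ of a sequence in $\cG_n$ to values at most $K^2$ changes each product $\prod(1-\psi_i)$ by a factor $1+n^{-1+o(1)}$. Thus, conditionally on the prescribed strengths, with probability $1-o(1)$ we have $r(k,j)=q(k,j)(1+O(n^{-1/4}))$ for all young $j<k$. Since
$$
m\sum_{k=j+1}^nq(k,j)=\Gamma_j((n/j)^{1-\chi}-1)+O(n^{-1/2})=n^{o(1)},
$$
the expression \eqref{eq:dens2} then agrees with \eqref{eq:dens} up to a factor $1+o(1)$. The density of $\Gamma_j$ relative to $\operatorname{Gamma}(a)$ is $1+O(K^4/j)$ on $[0,K^2]$.

So the law in the graph is at least $1-o(1)$ times the law in the tree model, on a set to which the latter gives mass $1-o(1)$. The total variation distance between the two therefore tends to zero. The weights have the same conditional law in both models, and rounding the positions changes each $\varphi(w)$ by a factor $1+o(1)$. Lemmas \ref{lem:W} and \ref{lem:G} now give all the claims.
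\end{proof}

Given $\cF$, on $\cE_n$, the slots outside $T_1\cup T_2$ are still independent and carry independent weights. Each is merely conditioned not to have an interior target, which has probability $1-n^{-1+o(1)}$. Hence, for young $j<k$ outside the interiors, such a slot of $k$ has target $j$ with conditional probability
\begin{equation}\label{eq:cond}
q(k,j)\,(1+O(n^{-1/4})).
\end{equation}

\subsection{Counting short paths: first moments}\label{sec:first}

All our counts rest on one identity. Consider distinct vertices $j_0,\dots,j_\ell$, and let $s_i$ be the sign of $x_{j_i}-x_{j_{i-1}}$. Multiply the values \eqref{eq:q} along the path and sum over the choices of slots. The result is
\begin{equation}\label{eq:path}
\frac{c_{s_1}(j_0)\,c_{-s_\ell}(j_\ell)}{(b\theta)^\ell\sqrt{j_0j_\ell}}\ \prod_{i=1}^\ell\theta e^{-\theta|x_{j_i}-x_{j_{i-1}}|}\ \prod_{i=1}^{\ell-1}\frac{V_{j_i}(s_i,s_{i+1})}{j_i},\qquad V_j=\begin{pmatrix}m\Gamma_j&\Gamma_j^2\\ m(m-1)&m\Gamma_j\end{pmatrix}.
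\end{equation}
Here $c_+\le m$ is the number of available slots at an endpoint, and $c_-$ is its value of $\Gamma_j$. Replacing $\Gamma_j^i$ by $\E[\Gamma^i]$ turns $V_j$ into the matrix $V$ of \eqref{eq:V}.

From now on we fix $u\in\R$ and put $t=\varrho_n+u$, so that $e^{\alpha t}\le Cn(\log n)^{3/2}$. A path from $o_1$ to $o_2$ is \emph{short} if its weight is at most $t$. With $\varepsilon=\alpha\bar\mu/4$, we call a path $\pi$ from $o_1$ to $o_2$ \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] All its vertices are young.
\item[(R2)] $|H(\pi)-\gamma\log n|\le(\log n)^{2/3}$.
\item[(R3)] If $\pi'$ is a segment of $\pi$ with at least $K$ edges, from $o_1$ or $o_2$ to a vertex $j$, then $x_j/2-\alpha L(\pi')\le-\varepsilon K$.
\end{itemize}

\begin{lemma}\label{lem:regular}
The expectation of $\1_{\cG_n}$ times the number of short paths that are not regular tends to zero.
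\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq\R^{\ell+1}$ be an increasing Borel set. Let $N$ count the paths from $o_1$ to $o_2$ with $\ell$ edges whose vector of positions lies in $\mathcal S$. We claim that
\begin{equation}\label{eq:annealed}
\E[N\1_{\cG_n}]\le\frac Cn\,\nu^\ell\,e^{C\ell^{2/3}\log\log n}\;\P((X_0,\dots,X_\ell)\in\mathcal S),
\end{equation}
where $X_0$ is exponential of rate $1/2$ and $s_1$ is uniform. We also claim that the exponential factor can be omitted if $\ell\le(\log n)^2$ and only paths satisfying (R1) are counted.

To see this, use (G1) to replace $r$ by $q$. Then drop the indicator of $\cG_n$ and take expectations of the independent $\Gamma_j$ in \eqref{eq:path}. These steps cost a factor $\exp(C\log\log n\sum_ij_i^{-1/3})$. As the vertices are distinct, the sum is at most $C\ell^{2/3}$, and for young vertices it is at most $(\ell+1)n^{-1/3+o(1)}$. Both exponents in $j^{\chi-1}k^{-\chi}$ are negative. So we obtain an upper bound by replacing each $j_i$ with a real variable integrated over $(j_i-1,j_i]$, and this only increases the positions. Substituting $ne^{-x}$ for these variables and using \eqref{eq:V} leaves $Cn^{-1}\nu^\ell e^{-(x_0+x_\ell)/2}$ times the density of the walk, where $x_0$ and $x_\ell$ are its first and last positions. This proves \eqref{eq:annealed}. Since the weights are independent of the graph, $\mathcal S$ may depend on the sequence of weights along the path.

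We apply \eqref{eq:annealed} four times. First, $\nu^\ell\P(S_\ell\le t)\le e^{2\alpha t}\zeta^\ell$ with $\zeta=\nu\E[e^{-2\alpha Y}]<1$. Hence short paths with more than $C_1\log n$ edges contribute $o(1)$ if $C_1$ is large, and we may assume that $\ell\le C_1\log n$.

Second, $\nu^\ell\P(S_\ell\le t)\le e^{\alpha t}$, and $\P(\max_{k\le\ell}X_k>D)\le Ce^{-c(\log n)^{4/5}}$ by Lemma \ref{lem:walk} b). This outweighs the exponential factor in \eqref{eq:annealed}. So the paths violating (R1) contribute $o(1)$, and that factor can be omitted from now on.

Third, if $\ell$ violates (R2), then \eqref{eq:tilt} gives
$$
e^{-\alpha t}\nu^\ell\P(S_\ell\le t)\le e^{-\alpha\sqrt{\log n}}+\P\big(|\tilde S_\ell-t|\le\sqrt{\log n}\big)\le Ce^{-c(\log n)^{1/3}},
$$
because $\tilde Y$ has a finite exponential moment. These paths also contribute $o(1)$.

Finally, by the symmetry between $o_1$ and $o_2$ and the same change of measure, the paths violating (R3) contribute at most
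$$
\frac{Ce^{\alpha t}}n\sum_{\ell\le C_1\log n}\ \sum_{k\ge K}\P\big(X_k/2-\alpha\tilde S_k>-\varepsilon K\big).
$$
The event in the sum requires $X_k>\alpha\bar\mu k/2$ or $\tilde S_k<\bar\mu k/2$, and so has probability at most $Ce^{-ck}$. The total is $O((\log n)^{5/2}e^{-cK})=o(1)$.
\end{proof}

We now work on $\cE_n$, conditionally on $\cF$. An \emph{excursion} is a potential path between two distinct vertices with at most $2\gamma\log n$ edges, whose vertices are young, whose slots lie outside $T_1\cup T_2$, and whose inner vertices lie outside $T_1\cup T_2$. A \emph{bridge} is an excursion from $\partial T_1$ to $\partial T_2$. Adding the two paths in the trees turns a bridge $\pi$ into a path $\hat\pi$ from $o_1$ to $o_2$.

\begin{lemma}\label{lem:bridge}
The following hold uniformly on $\cE_n$.
\begin{itemize}
\item[a)] For distinct young $j,j'$ outside the interiors, the sum of $\E[\1\{\pi\text{ is present}\}e^{-\alpha L(\pi)}\mid\cF]$ over all excursions $\pi$ from $j$ to $j'$ is at most
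$$
\frac{C(\log n)^5\,e^{(x_j+x_{j'})/2}}n\le n^{-1+o(1)}.
$$
\item[b)] Let $w\in\partial T_1$, $w'\in\partial T_2$ and $|\ell-\gamma\log n|\le2(\log n)^{2/3}$. The conditional expected number of present bridges from $w$ to $w'$ with $\ell$ edges is
$$
(1+o(1))\,\frac{c_*\,\nu^\ell\,\varphi(w)\varphi(w')}{n(\gamma\log n)^{3/2}}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:cond} we may compute with $q$, at the cost of a factor $1+o(1)$. Let $P_j(s,s')=V_j(s,s')\rho_{s'}/(\omega\rho_s)$ and
$$
\cQ_nf(x,s)=\sum_{j\text{ young}}\frac1j\,\theta e^{-\theta|x_j-x|}\1\{s(x_j-x)>0\}\sum_{s'}P_j(s,s')f(x_j,s'),
$$
and put $Q^{(n)}_\ell=\cQ_n^{\ell-1}Q_1$. Sum \eqref{eq:path} over all sequences of young vertices from $j$ to $j'$ in which consecutive entries differ, allowing other repetitions. The result is
\begin{equation}\label{eq:sum}
\frac{\nu^\ell e^{(x_j+x_{j'})/2}}{n\,\omega\rho_+\rho_-}\sum_{s,s'}c_s(j)\rho_s\;c_{-s'}(j')\rho_{-s'}\;Q^{(n)}_\ell(x_j,s;x_{j'},s').
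\end{equation}

Let $\cQ_D$ be the operator $\cQ$ with the integral restricted to $[0,D]$. By (G3) and integration by parts,
$$
\|\cQ_nf-\cQ_Df\|_\infty\le Cn^{-1/4}(\|f\|_\infty+\operatorname{TV}(f)),
$$
where the norm and the total variation are taken over $[0,D]$. In particular, $\cQ_n$ has norm at most $1+Cn^{-1/4}$. The functions $\cQ_D^kQ_1$ are bounded by $\theta$ and have variation $O(D)$, since they are $2\theta^2$-Lipschitz for $k\ge1$. Telescoping gives
\begin{equation}\label{eq:tele}
\|Q_\ell^{(n)}-\cQ_D^{\ell-1}Q_1\|_\infty\le n^{-1/5}\qquad\text{for }\ell\le2\gamma\log n.
\end{equation}
Thus $Q_\ell^{(n)}\le C$. The excursions are among the sequences in \eqref{eq:sum}, we have $\E[e^{-\alpha S_\ell}]=\nu^{-\ell}$, and $c_s\le(\log n)^2$ by (G2). Summing over $\ell$ proves a).

For b) we remove from $Q^{(n)}_\ell$ the sequences that are not bridges. By (G2) and the bound $Q_k^{(n)}\le C$, those visiting a given vertex at a given inner time contribute at most $n^{-1+o(1)}$. Those visiting the same vertex at two given inner times contribute at most $(\log n)^C\sum_{j\text{ young}}j^{-2}=n^{-1+o(1)}$. There are $n^{o(1)}$ choices of times and of vertices in $T_1\cup T_2$, so we remove $n^{-1+o(1)}$ in total.

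Since $x_w\le K^2$, Lemma \ref{lem:walk} b) shows that replacing $\cQ_D$ by $\cQ$ in \eqref{eq:tele} causes an error $O(e^{-c(\log n)^{4/5}})$. We now insert Lemma \ref{lem:walk} c) into \eqref{eq:sum}. The main term is $c_*\nu^\ell\varphi(w)\varphi(w')/(n\ell^{3/2})$. The positions and strengths of $w$ and $w'$ are at most $K^2$, and $\varphi(w)\ge ce^{x_w/2}$. So the relative error is $O(K^{10}/\sqrt\ell)=o(1)$.
\end{proof}

Call $J=(z,z']\times(u',u'']$ a \emph{box} if $-\infty\le z<z'\le\infty$ and $-\infty\le u'<u''\le u$, where we require $z,z'\neq0$ if $\beta=0$. For a bridge $\pi$, let $I_\pi(J)$ be the indicator that $\pi$ is present, that $\hat\pi$ is regular, and that the point of $\Psi_n$ belonging to $\hat\pi$ lies in $J$.

\begin{lemma}\label{lem:mean}
For every box $J$, in probability,
$$
\sum_\pi\E[I_\pi(J)\mid\cF]-\kappa_nc_*\gamma^{-3/2}\,W_1^{(n)}W_2^{(n)}\,(\cN_\beta\otimes\Lambda)(J)\to0.
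$$
\end{lemma}

\begin{proof}
By additivity it suffices to treat $J=(-\infty,z]\times(-\infty,u]$, with $u\in M\mathbb Z$ in the arithmetic case. By Lemma \ref{lem:regular} and Markov's inequality, dropping (R3) from the indicators changes the sum by a term that tends to zero in probability. After that, Lemma \ref{lem:bridge} b) shows that the sum equals
$$
(1+o(1))\frac{c_*e^{\alpha t}}{n(\gamma\log n)^{3/2}}\sum_{w,w'}e^{-\alpha L(w)}\varphi(w)\,e^{-\alpha L(w')}\varphi(w')\,\big(U_{k_1}(t')-U_{k_2+1}(t')\big).
$$
Here $t'=t-L(w)-L(w')$, and $k_1,\dots,k_2$ are the numbers $\ell$ for which the hopcount $\ell+2K$ satisfies (R2) and is at most $\gamma\log n+z\sqrt{\log n}$.

If $L(w),L(w')\le K^2$, Lemma \ref{lem:ren} shows that the last bracket converges uniformly to $\Lambda((-\infty,0])\,\cN_\beta((-\infty,z])$. The remaining pairs are negligible by Lemma \ref{lem:couple}, as the bracket is bounded. It remains to note that $e^{\alpha u}\Lambda((-\infty,0])=\Lambda((-\infty,u])$.
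\end{proof}

\subsection{Counting short paths: crossings}\label{sec:cross}

Let $I_\pi=I_\pi(\R\times(-\infty,u])$, and write $\pi\sim\pi'$ if two bridges have a vertex in common. Define
$$
b_1=\sum_{\pi\sim\pi'}\E[I_\pi\mid\cF]\,\E[I_{\pi'}\mid\cF],\qquad b_2=\sum_{\pi\sim\pi',\ \pi\ne\pi'}\E[I_\pi I_{\pi'}\mid\cF].
$$

\begin{lemma}\label{lem:cross}
\begin{itemize}
\item[a)] With probability tending to one, every short path is regular and has the form $\hat\pi$ for a bridge $\pi$.
\item[b)] $b_1\to0$ and $b_2\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout we use $\1\{L\le t\}\le e^{\alpha t}e^{-\alpha L}$, the bound $e^{\alpha t}\le Cn(\log n)^{3/2}$, and Lemma \ref{lem:bridge} a).

By Lemma \ref{lem:regular} it suffices in a) to consider regular paths. Such a path consists of segments inside the trees and of $N\ge1$ excursions between boundary vertices. The excursions determine the segments, and there are $n^{o(1)}$ choices for the endpoints of each excursion. So the conditional expected number of short regular paths with $N\ge2$ is at most
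\begin{equation}\label{eq:two}
e^{\alpha t}\sum_{N\ge2}\big(n^{-1+o(1)}\big)^N=n^{-1+o(1)}.
\end{equation}
The paths with $N=1$ have the form $\hat\pi$, which proves a).

For b), put $\xi_i(w)=e^{x_w/2-\alpha L(w)}$ for $w\in\partial T_i$, and $Z_i=\sum_{w\in\partial T_i}\xi_i(w)$. We have $Z_i\le CW_i^{(n)}$, so $Z_1$ and $Z_2$ are tight.

Two bridges with a common vertex share either an inner vertex or an endpoint. Splitting at a given inner vertex shows that $\E[I_\pi\mid\cF]$, summed over the bridges through that vertex, is at most $e^{\alpha t}n^{-2+o(1)}=n^{-1+o(1)}$. Squaring and summing over the vertex gives a contribution $n^{-1+o(1)}$ to $b_1$. The same sum over the bridges starting at $w\in\partial T_1$ is at most $C(\log n)^7\xi_1(w)Z_2$. By (R3) it vanishes unless $\xi_1(w)\le e^{-\varepsilon K}$. With the symmetric bound for $\partial T_2$ we obtain
$$
b_1\le n^{-1+o(1)}+C(\log n)^{14}e^{-\varepsilon K}Z_1Z_2(Z_1+Z_2)\to0.
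$$

To bound $b_2$, fix a bridge $\pi$. Condition also on its slots and their weights, and suppose that $I_\pi=1$. For a vertex $j$ of $\pi$ let $\xi_i(j)=e^{x_j/2-\alpha L_i(j)}$, where $L_i(j)$ is the weight of the segment of $\hat\pi$ between $o_i$ and $j$. By (R3), $\xi_i(j)\le e^{-\varepsilon K}$.

Let $\pi'\ne\pi$ be a bridge with $\pi'\sim\pi$. If it uses a slot of $\pi$ with a different target, it is not present. Otherwise, cut it at the vertices of $\pi$. It then consists of segments of $\pi$ and of $N\ge1$ excursions whose slots are not in $\pi$ and whose endpoints lie in $\pi\cup\partial T_1\cup\partial T_2$. Given $\pi$, these excursions determine $\pi'$. The terms with $N\ge2$ are bounded by \eqref{eq:two} again.

If $N=1$, the excursion runs from some $j\in\pi\cup\partial T_1$ to some $j'\in\pi\cup\partial T_2$, and at least one of $j,j'$ lies on $\pi$. The path $\hat\pi'$ reaches $j$ along $\hat\pi$ or inside $T_1$, and it leaves $j'$ along $\hat\pi$ or inside $T_2$. Hence the conditional expected sum of $I_{\pi'}$ over these bridges is at most
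$$
\frac{Ce^{\alpha t}(\log n)^5}{n}\sum_{j,j'}\xi_1(j)\xi_2(j')\le C(\log n)^9e^{-\varepsilon K}(1+Z_1+Z_2).
$$
This bound does not depend on $\pi$ and tends to zero in probability. Since $\sum_\pi\E[I_\pi\mid\cF]$ is tight by Lemmas \ref{lem:couple} and \ref{lem:mean}, we conclude that $b_2\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We use the process version of the Chen--Stein bound \cite[Theorem 2]{AGG}. Let $(I_i)$ be a finite family of indicators, and suppose that each $I_i$ is independent of the indicators outside a neighbourhood $B_i\ni i$. Then the total variation distance between $(I_i)$ and a family of independent Poisson variables with the same means is at most
$$
4\sum_i\sum_{i'\in B_i}\E[I_i]\E[I_{i'}]+4\sum_i\sum_{i'\in B_i\setminus\{i\}}\E[I_iI_{i'}].
$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat both parts together, along a sequence with $\kappa_n\to\kappa$. Let $J_1,\dots,J_k$ be disjoint boxes, where $u$ is arbitrary. By Lemma \ref{lem:cross} a), with probability tending to one we have $\Psi_n(J_i)=\sum_\pi I_\pi(J_i)$ for all $i$.

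Apply the Chen--Stein bound conditionally on $\cF$ to the indicators $I_\pi(J_i)$. The neighbourhood of $(\pi,i)$ consists of all $(\pi',i')$ with $\pi'\sim\pi$. Bridges without a common vertex use different slots, so the independence assumption holds. Since the boxes are disjoint, the bound is at most $4(b_1+b_2)$, which tends to zero by Lemma \ref{lem:cross} b). The conditional means converge jointly in distribution by Lemmas \ref{lem:couple} and \ref{lem:mean}. Hence
\begin{equation}\label{eq:fidi}
(\Psi_n(J_1),\dots,\Psi_n(J_k))\overset d\longrightarrow(\Psi(J_1),\dots,\Psi(J_k)),
\end{equation}
where $\Psi\sim\operatorname{Poisson}(\kappa c_*\gamma^{-3/2}W_1W_2\,\cN_\beta\otimes\Lambda)$. A continuous function with compact support is a uniform limit of step functions on disjoint boxes inside a fixed bounded box. So \eqref{eq:fidi} implies convergence in distribution of the integral of every such function, and therefore of the point processes.
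\end{proof}

\subsection{Proof of Theorem \ref{thm:short}}\label{sec:pfshort}

The boxes in \eqref{eq:fidi} may be unbounded sideways and downwards, so no further truncation is needed.

\begin{proof}[Proof of Theorem \ref{thm:short}]
For a), note that $\beta>0$. Divide $(-\infty,u]$ into $(-\infty,-A]$ and finitely many intervals of length at most $1/A$. Divide each of the corresponding horizontal strips into two boxes at the abscissa $z$. The probability that $\Psi$ has a point in the lowest strip, or two points in one of the others, tends to zero as $A\to\infty$. Outside this event, the numbers of points in the boxes determine whether the lowest point lies in $(-\infty,z]\times(-\infty,u]$, and that point is unique if it has height at most $u$. By \eqref{eq:fidi}, the probability in a) thus converges to the corresponding probability for $\Psi$.

The first coordinates of the points of $\Psi$ have law $\cN_\beta$ and are independent of the second coordinates. Also $\Lambda((-\infty,u])=\gamma e^{\alpha u}$. This gives the stated formula. Since $W_1W_2>0$ almost surely, uniqueness of the minimiser follows by letting $u\to\infty$.

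For b), fix $u\in M\mathbb Z$ and apply \eqref{eq:fidi} to the box $\R\times(-\infty,u]$, whose $\cN_\beta\otimes\Lambda$-measure is $Me^{\alpha u}/(\bar\mu(1-e^{-\alpha M}))$. Every subsequence has a further subsequence along which $\kappa_n$ converges. So the formula holds for $t=\varrho_n+u$. Both sides are monotone in $t$. Because $0<W_1W_2<\infty$, the right-hand side tends to $1$ as $u\to-\infty$ and to $0$ as $u\to\infty$, uniformly in $n$. The formula therefore holds uniformly in $t$.

Part c) is the case $Y\equiv1$ of b), in which $\alpha=\log\nu$, $\bar\mu=M=1$ and $\gamma\log n=\log_\nu n$.
\end{proof}

\end{document}
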